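\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\T}{\mathsf T}
\newcommand{\hX}{\widehat X}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Cospectral mates over number fields are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15B36, 11C20, 11R29, 60B20}
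\keywords{Integer matrix, Haemers' conjecture, discriminant, Krylov subspace, geometry of numbers}

\begin{document}
\begin{abstract}
We prove a version of Haemers' conjecture for symmetric integer matrices with large entries, in which the orthogonal matrix is constrained only through its field of definition. If the entries of an $n\times n$ matrix are uniform on $\{1,\ldots,H\}$ with $H\geq\exp(n^{11})$, then the probability of a nontrivial cospectral mate over some number field of degree less than $2^{n-1}$ is asymptotic to $\binom n42^{-n}$. Nearly all of this probability is due to switching on four coordinates. With high probability, any remaining mate requires a field of degree exactly $2^{n-1}$.

In fixed dimension $n\geq3$, the probability of a nontrivial mate over a given number field converges as $H\to\infty$, and the limit lies strictly between zero and one. Over $\Q$, this proves a conjecture of Van Werde in these dimensions.
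\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A central conjecture in spectral graph theory, due to Haemers, states that almost every graph can be recovered from its eigenvalues \cite{vDH,Haemers}. Vu has proposed the same for symmetric $\pm1$ matrices \cite{Vu}. Both conjectures are open. We study their analogue for integer matrices.

Let $X\in\Z^{n\times n}$ be symmetric, with characteristic polynomial $\phi_X$. A \emph{cospectral mate} of $X$ is a symmetric $Y\in\Z^{n\times n}$ with $\phi_Y=\phi_X$. Equivalently, $Y=Q^\T XQ$ for an orthogonal matrix $Q$. The mate is \emph{trivial} if $Q$ can be taken to be a signed permutation matrix.

Progress on the conjectures has come from restricting $Q$. Wang and Zhao \cite{WZ}, extending Wang and Xu \cite{WX}, showed that a random graph typically has no nontrivial mate for which $Q$ is rational with a fixed denominator. Zhao \cite{Zhao} allowed the entries of $Q$ to have denominators of size $o((n/\log n)^{1/10})$. Xiang \cite{Xiang} recently proved that almost all graphs are determined by their generalized spectrum. This corresponds to matrices $Q$ that fix the all-ones vector, and such $Q$ are typically rational. The fixed vector is essential there for excluding large primes from the denominator. Without it, one is led to ask whether the discriminant of $\phi_X$ is divisible by the square of a large prime \cite{WY}, which is a problem of a different kind.

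Van Werde \cite{VW} introduced a hierarchy that starts at all rational $Q$ and ends at the unrestricted problem.

\begin{definition}[\cite{VW}]
For a number field $K\subseteq\mathbb C$, a cospectral mate $Y$ of $X$ is a mate \emph{over $K$} if $Y=Q^\T XQ$ for some $Q\in K^{n\times n}$ with $Q^\T Q=I$.
\end{definition}

He gave an algorithm that lists the mates over a small field, and his experiments suggest that rational mates of random integer matrices become rare in high dimension \cite[Section 6]{VW}. He also conjectured that, in fixed dimension, the probability of a rational mate stays away from one as the entries grow, and asked about other number fields \cite[Conjecture 1.9]{VWexact}.

We prove both predictions for matrices with large entries. Moreover, we treat all number fields of degree less than $2^{n-1}$ simultaneously, so the field may depend on $X$. If the entries have at least $n^{11}$ digits, then the probability of a nontrivial mate over any of these fields is
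\[
\binom n42^{-n}+O\bigl(n^{10}3^{-n}\bigr).
\]
To our knowledge, it was not known for any growth rate of the entries that this probability tends to zero, even for the single field $\Q$. The leading term comes from the following construction.

\begin{example}\label{ex:switch}
Let $J\subseteq\{1,\ldots,n\}$ have four elements. Suppose that four columns of an orthogonal matrix $Q$ have entries $\pm1/2$ on $J$, and that the others are $\pm e_i$ with $i\notin J$. We call $Q$ a \emph{four-point switching} on $J$. This is a signed version of the smallest Godsil--McKay switching \cite{GM}, whose frequency among graphs is studied in \cite{HS,AVS}. We will see that $Q^\T XQ$ is integral for a proportion $2^{-n}$ of all symmetric integer matrices $X$.
\end{example}

Our result does not settle Haemers' conjecture, for two reasons. The entries have to be large, so graphs are not covered, and the theorem is complementary to those of \cite{WZ,Zhao,Xiang}. Further, one level of the hierarchy remains: every mate of a typical matrix is a mate over some field of degree at most $2^{n-1}$, and we do not exclude those that need degree exactly $2^{n-1}$.

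The proof has three parts. Galois theory reduces all fields of lower degree to matrices $Q=Z/\sqrt m$ with $Z$ integral. A sieve for the discriminant, with explicit dependence on $n$, excludes large $m$. Finally, we bound the probability that the Krylov space of a single column of $Z$ is isotropic, a constraint taken from \cite{VW}. This bound is strong enough to sum over all possible columns.

\subsubsection*{Outline}
Section \ref{sec:results} states the results. The three parts of the proof occupy Sections \ref{sec:galois}, \ref{sec:sieve} and \ref{sec:prob}. Section \ref{sec:data} compares the results with numerical data.

\section{Results}\label{sec:results}
\subsection{General framework}
Throughout, $n\geq3$ and $N:=n(n+1)/2$. All implied constants are absolute. If $X$ has eigenvalues $\theta_1,\ldots,\theta_n$, then its \emph{discriminant} is
\[
\Delta_X:=\prod_{i<j}(\theta_i-\theta_j)^2=\pm\det\phi_X'(X).
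\]

For every $H\geq2$, fix a set $I_H\subseteq[-H,H]$ of at least $H$ consecutive integers, such as $\{1,\ldots,H\}$ or $\{-H,\ldots,H\}$. In probabilistic statements, $X$ is uniform among the symmetric $n\times n$ matrices with entries in $I_H$. We compare it with a Haar distributed symmetric matrix $\hX$ over $\prod_p\Z_p$. If a property $\mathcal E$ depends only on the residue of a matrix modulo $q$, and $2Nq\leq H$, then counting residues entry by entry gives
\begin{equation}\label{eq:compare}
\PP(X\in\mathcal E)=\bigl(1+O(Nq/H)\bigr)\PP(\hX\in\mathcal E)\quad\text{and}\quad\PP(X\in\mathcal E)\leq2\,\PP(\hX\in\mathcal E).
\end{equation}

\begin{definition}
A \emph{similitude} with \emph{multiplier} $m\geq1$ is a matrix $Z\in\Z^{n\times n}$ with $Z^\T Z=mI$ whose entries have no common prime factor. A symmetric matrix $X$ \emph{admits} $Z$ if $Z^\T XZ\equiv0\bmod m$.
\end{definition}

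In that case $Z^\T XZ/m$ is a mate of $X$ over $\Q(\sqrt m)$. The similitudes with multiplier one are the signed permutations.

\subsection{Fields of cospectrality}
For a matrix with full Galois group, the hierarchy of number fields has at most three levels: the degrees $1$, $2$ and $2^{n-1}$.

\begin{theorem}\label{thm:fields}
Suppose that $\phi_X$ has Galois group $\Sn_n$, and let $Y$ be a cospectral mate of $X$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $Y=Z^\T XZ/m$ for a similitude $Z$ with multiplier $m$.
\item[(b)] The least degree of a number field over which $Y$ is a mate of $X$ is $2^{n-1}$. The normal closure of every field over which it is a mate contains all eigenvalues of $X$.
\end{enumerate}
\end{theorem}

\subsection{Cospectrality probabilities}\label{sec:resultsprob}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $H\geq\exp(n^{11})$. The probability that $X$ has a nontrivial cospectral mate over some number field of degree less than $2^{n-1}$ is
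\begin{equation}\label{eq:main}
\binom n42^{-n}+O\bigl(n^{10}3^{-n}\bigr).
\end{equation}
Outside an event of probability $O(n^{10}3^{-n})$, every such mate is $Q^\T XQ$ for a four-point switching $Q$.
\end{theorem}

If the field is chosen in advance, then its degree needs no restriction.

\begin{theorem}\label{thm:fixed}
Fix $n\geq3$ and a number field $K$. As $H\to\infty$, the probability that $X$ has a nontrivial cospectral mate over $K$ converges to
\[
\pi_n(K):=\PP\bigl(\hX\text{ admits a similitude with multiplier }m>1\text{ and }\sqrt m\in K\bigr).
\]
So does the probability that $Q^\T XQ\in\Z^{n\times n}$ for some orthogonal $Q\in K^{n\times n}$ other than a signed permutation. We have $0<\pi_n(K)<1$, and $\pi_n(K)$ is given by \eqref{eq:main}, uniformly in $K$.
\end{theorem}

The case $K=\Q$ proves \cite[Conjecture 1.9]{VWexact} for all $n\geq3$. The next statement explains the dependence on the dimension that was observed for quadratic fields in \cite[Table 2]{VW}.

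\begin{corollary}\label{cor:quadratic}
Fix $n\geq3$ and a square-free $d>1$. The probability that $X$ has a mate over $\Q(\sqrt d)$ that is not a mate over $\Q$ converges as $H\to\infty$. The limit is positive if and only if either $4\mid n$, or $n$ is even and $d$ is a sum of two squares.
\end{corollary}

\subsection{Square divisors of the discriminant}
For an integer $\Delta\neq0$, let $\sq(\Delta)$ be the product of the prime powers $p^k$ with $k\geq2$ that divide $\Delta$ exactly. Every multiplier admitted by $X$ divides $\sq(\Delta_X)$; see Lemma \ref{lem:multiplier}. Large multipliers are therefore excluded by the following estimate.

\begin{proposition}\label{prop:tail}
For all $n\geq3$, $H\geq2$ and $M\geq1$,
\[
\PP\bigl(\Delta_X=0\text{ or }\sq(\Delta_X)>M\bigr)\leq e^{O(n^6)}\bigl(M^{-1/(8n^2)}+M^{n^2}H^{-1/25}\bigr).
\]
\end{proposition}

For uniformly random monic polynomials of fixed degree, an estimate of this kind is due to Bhargava, Shankar and Wang \cite{BSW}. It does not transfer directly to $\phi_X$, since each polynomial is here weighted by its number of symmetric realizations. Related weighted estimates appear as hypotheses in work on class groups \cite{Siad}.

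\section{Full Galois group --- Proof of Theorem \ref{thm:fields}}\label{sec:galois}
\subsection{The dichotomy}
\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $\Omega$ be the splitting field of $\phi_X$, and let $\Pi_i$ be the spectral projection of $X$ for $\theta_i$. The eigenvalues are distinct, so there is $W\in\mathrm{GL}_n(\Q)$ with $XW=WY$. Then $WW^\T$ commutes with $X$, and hence $(WW^\T)^{-1}=\alpha(X)$ for some $\alpha\in\Q[x]$. The complex orthogonal matrices $Q$ with $Q^\T XQ=Y$ are exactly the $2^n$ matrices
\[
Q_\eta=\sum_i\eta_i\Pi_iW\qquad\text{with}\qquad\eta_i^2=\alpha(\theta_i).
\]
Fix one such $\eta$. Since $\det Q_\eta=\pm1$, the product $\eta_1\cdots\eta_n$ is rational.

Let $\Gamma$ be the Galois group of $\Omega(\eta_1,\ldots,\eta_n)$ over $\Q$, and let $V$ be the kernel of $\Gamma\to\Sn_n$. The group $V$ acts on the $\eta_i$ by changing an even number of signs. As a subgroup of $\{\pm1\}^n$, it is invariant under permutations and independent of the choice of $\eta$.

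\emph{Case 1: $V$ contains a nonconstant vector.} Multiplying this vector by its image under a suitable transposition gives a vector with exactly two minus signs. So $V$ consists of all even sign changes. The Galois conjugates of $Q_\eta$ are then exactly the $2^{n-1}$ solutions with the same determinant, and its entries generate a field of degree $2^{n-1}$. If $\eta'$ differs from $\eta$ in positions $i$ and $j$, then $Q_{\eta'}Q_\eta^\T=I-2(\Pi_i+\Pi_j)$. As $n\geq3$, the normal closure of that field contains the entries of every $\Pi_i$, and so it contains $\theta_i=\Tr(X\Pi_i)$. Thus (b) holds. Statements (a) and (b) exclude each other because $2<2^{n-1}$.

\emph{Case 2: all vectors in $V$ are constant.} Then every ratio $\eta_i/\eta_j$ lies in $\Omega$. The subgroup $\Sn_{n-2}$ that fixes $i$ and $j$ acts on this ratio either trivially or by the sign character, and by conjugacy the same alternative holds for all pairs. We claim that the action is trivial. For $n=3$ there is nothing to prove. For $n\geq5$, the transposition $(4\,5)$ would otherwise negate all three factors of
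\[
(\eta_1/\eta_2)(\eta_2/\eta_3)(\eta_3/\eta_1)=1.
\]
For $n=4$, lift $(3\,4)$ to $\sigma\in\Gamma$. Then $\sigma^2\in V$ fixes $\eta_1$, so $\sigma^2=1$. Hence $\sigma$ fixes $\eta_3\eta_4$. It then fixes $\eta_1\eta_2$, and also $\eta_1/\eta_2=\eta_1\eta_2/\alpha(\theta_2)$. This proves the claim.

We may now define $s_{ij}:=\sigma(\eta_1/\eta_2)$, where $\sigma\in\Sn_n$ is any element with $\sigma(1)=i$ and $\sigma(2)=j$. We have $s_{ij}^2=\alpha(\theta_i)/\alpha(\theta_j)$. So $s_{ij}s_{jk}s_{ki}=\pm1$, and by Galois equivariance the sign is the same for all distinct $i,j,k$. After replacing all $s_{ij}$ by $-s_{ij}$ if necessary, this sign is $+1$. Likewise, $s_{ij}s_{ji}$ is a constant sign. Multiplying the relations for $(1,2,3)$ and $(3,2,1)$ shows that its cube is $1$. With $s_{ii}:=1$, we thus have $s_{ij}s_{jk}=s_{ik}$ for all $i,j,k$.

By the Vandermonde determinant, there is an exponent $r$ for which $\gamma_i:=\sum_js_{ij}\theta_j^r$ is nonzero at $i=1$. The $\gamma_i$ are permuted like the $\theta_i$, so $\gamma_i=\gamma(\theta_i)$ for some $\gamma\in\Q[x]$. Since $\gamma_i=s_{ij}\gamma_j$, the number $c:=\gamma_i^2/\alpha(\theta_i)\neq0$ is independent of $i$. The rational matrix $Z':=\gamma(X)W$ satisfies $Z'Z'^\T=cI$ and $XZ'=Z'Y$. A rational multiple of $Z'$ is the similitude required in (a).
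\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $\phi_X$ has Galois group $\Sn_n$ over a number field $K$, and that $X$ admits a similitude $Z$ with multiplier $m$. If $Q\in K^{n\times n}$ is orthogonal and $Q^\T XQ=Z^\T XZ/m$, then $\sqrt m\in K$ and $Q=\pm Z/\sqrt m$. In particular, this mate is trivial if and only if $m=1$.
\end{lemma}
\begin{proof}
The matrix $C=QZ^\T$ commutes with $X$, so it lies in the field $K[X]$ and is symmetric. Hence $C^2=CC^\T=mI$. The extension $K[X]/K$ has no quadratic subextension, since $\Sn_{n-1}$ is a maximal subgroup of $\Sn_n$ of index $n\geq3$. So $C$ is scalar.
\end{proof}

\subsection{The Galois group of a random matrix}
We use the classical method of reduction modulo primes; compare \cite{Gallagher}.

\begin{lemma}\label{lem:modp}
If $p$ is odd and $f\in\F_p[x]$ is monic and square-free of degree $n$, then $\PP(\phi_{\hX}\equiv f\bmod p)\geq p^{-n}/2$. For every prime $p$, including $p=2$, we have $\PP(p\nmid\Delta_{\hX})>0$.
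\end{lemma}
\begin{proof}
Let $A=\F_p[x]/(f)$ be a product of $r$ fields. Multiplication by $x$ is self-adjoint for each form $\Tr(\alpha uv)$ with $\alpha\in A^\times$. Half of the $2^r$ square classes of $\alpha$ give a form with square determinant, which therefore has an orthonormal basis. These give distinct $\mathrm O_n(\F_p)$-conjugacy classes of symmetric matrices, each with a stabilizer of order $2^r$. So there are at least $|\mathrm O_n(\F_p)|/2$ symmetric matrices with characteristic polynomial $f$. The order formulas for orthogonal groups give $|\mathrm O_n(\F_p)|\geq p^{n(n-1)/2}$, and the first claim follows.

For $p=2$, the trace form of $\F_{2^n}$ is nondegenerate and not alternating, so it has an orthonormal basis. Multiplication by a generator of this field is then a symmetric matrix with nonzero discriminant.
\end{proof}

\begin{lemma}\label{lem:galois}
For $H\geq\exp(n^6)$, the Galois group of $\phi_X$ is $\Sn_n$ outside an event of probability $n^{O(1)}H^{-1/9}$. For fixed $n$ and a fixed number field $K$, the Galois group over $K$ is $\Sn_n$ with probability tending to one as $H\to\infty$.
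\end{lemma}
\begin{proof}
Consider the cycle types $(n)$ and $(1,n-1)$, together with $(2,n-2)$ for odd $n$ or $(1,2,n-3)$ for even $n$. A permutation group containing all three types is doubly transitive and contains a transposition, so it is $\Sn_n$. For odd $p$ there are at least $p^k/(2k)$ monic irreducible polynomials of degree $k$. By Lemma \ref{lem:modp}, the polynomial $\phi_{\hX}\bmod p$ is square-free with a given one of the three factorization types with probability $\gg1/n$.

Fix a type, and let $\xi$ count the odd primes $p\leq H^{1/8}$ at which it occurs for $\phi_X$. By \eqref{eq:compare}, we have $\mathbb E\xi\gg H^{1/9}/n$ and $\operatorname{Var}\xi\leq\mathbb E\xi+O(NH^{-3/4})(\mathbb E\xi)^2$. Chebyshev's inequality and Dedekind's theorem on Frobenius elements give the first claim. For the second, use $k$ odd primes that split completely in $K$. The failure probability is at most $3(1-c/n)^k+o(1)$ for an absolute $c>0$, and $k$ can be taken arbitrarily large.
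\end{proof}

\section{Square divisors of the discriminant --- Proof of Proposition \ref{prop:tail}}\label{sec:sieve}
The difficulty is that $p^2\mid\Delta_X$ is a condition modulo $p^2$, while $p$ may be far larger than $H$. Following a principle of Bhargava \cite{Bhargava}, we replace $X$ by another object with the same discriminant for which the divisibility is visible modulo $p$. Hecke's theorem on the different provides such an object, on a lattice that may be indefinite. We count these objects in Section \ref{sec:count} and make the replacement in Section \ref{sec:hecke}.

\subsection{Preliminaries}
Let $D:=\diag(1,\ldots,n)$ and $F_X(t):=\Delta_{X+tD}$. This polynomial in $t$ has degree $n(n-1)$. Its leading coefficient $\Delta_D$ is at most $n^{n(n-1)}$ and has no prime factor larger than $n$. The resultant $\rho(X):=\operatorname{Res}(F_X,F_X')$ is an integer polynomial of degree at most $n^4$ in the entries of $X$.

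\begin{lemma}\label{lem:rho}
For every prime $p>n^2$, the polynomial $\rho$ is nonzero modulo $p$.
\end{lemma}
\begin{proof}
We first show that $\Delta$ is a square-free polynomial on the symmetric matrices over $\overline\F_p$. Suppose that $h^2\mid\Delta$ with $h$ nonconstant. Then $h$ is homogeneous. On diagonal matrices, $\Delta=\prod_{i<j}(x_i-x_j)^2$, so the restriction of $h$ is divisible by some $x_i-x_j$, say by $x_1-x_2$. Choose distinct nonzero $x_3,\ldots,x_n$ and restrict to the plane of matrices
\[
\begin{pmatrix}u&v\\v&-u\end{pmatrix}\oplus\diag(x_3,\ldots,x_n).
\]
There $h$ vanishes at the origin, while $\Delta$ is $u^2+v^2$ times a polynomial that is nonzero at the origin. This is a contradiction, because $u^2+v^2$ is square-free for odd $p$.

It follows that $\Delta_{X+tD}$ is square-free in the variables $(X,t)$. By Gauss's lemma it is square-free as a polynomial in $t$ over the field of rational functions in $X$. Its degree is less than $p$, so it is separable.
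\end{proof}

\begin{lemma}\label{lem:local}
For every prime $p$ and $k\geq2$,
\[
\PP(p^k\mid\Delta_{\hX})\leq\min\bigl\{2n^6p^{-2},\ n^3p^{-k/n^2}\bigr\}.
\]
\end{lemma}
\begin{proof}
Work over $\Z_p$, and replace $\hX$ by $\hX+tD$ with $t\in\Z_p$ independent and Haar distributed. This preserves the law. For the first bound we may assume $p>n^2$. If $p\nmid\rho(\hX)$, then the roots of $F_{\hX}$ modulo $p$ are simple, so $p^2\mid F_{\hX}(t)$ with conditional probability at most $n^2/p^2$. Otherwise this conditional probability is at most $n^2/p$. The latter case has probability at most $n^4/p$ by Lemma \ref{lem:rho} and the Schwartz--Zippel lemma.

If $p^k\mid F_{\hX}(t)$, then $t$ lies within $p$-adic distance $(p^{-k}/|\Delta_D|_p)^{1/(n(n-1))}\leq np^{-k/n^2}$ of a root of $F_{\hX}$. Summing over the roots gives the second bound.
\end{proof}

The next lemma is an instance of Ekedahl's sieve \cite{Ekedahl}.

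\begin{lemma}\label{lem:corank}
Let $H\geq\exp(n^6)$. The probability that $\phi_X'(X)$ has corank at least two modulo some prime $p>H^{1/8}$ is at most $n^{O(1)}H^{-1/8}$.
\end{lemma}
\begin{proof}
Let $t$ be independent and uniform on $\{1,\ldots,\lfloor H^{1/2}\rfloor\}$. The law of $X+tD$ is within total variation distance $n^2H^{-1/2}$ of that of $X$. If $X+tD$ has the stated property at $p$, then so does $X+(t+p)D$. Hence $p^2$ divides both $F_X(t)$ and $F_X(t+p)$, which gives $p\mid F_X'(t)$ and $p\mid\rho(X)$.

We have $\rho(X)=0$ with probability at most $n^4/H$. Otherwise $|\rho(X)|\leq H^{O(n^4)}$ has $O(n^4)$ prime factors $p>H^{1/8}$. Given $X$, each of them divides $F_X(t)$ with probability $O(n^2H^{-1/8})$.
\end{proof}

\subsection{Counting self-adjoint operators}\label{sec:count}
A \emph{unimodular lattice} is a free $\Z$-module of rank $n$ with an integer-valued symmetric bilinear form $\langle\cdot,\cdot\rangle$ of determinant $\pm1$. Any signature is allowed. An operator is \emph{derogatory} modulo $p$ if it has an eigenspace of dimension at least two over $\overline\F_p$. Equivalently, its minimal polynomial modulo $p$ has degree less than $n$.

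\begin{proposition}\label{prop:count}
Let $R\geq\exp(n^6)$. Consider pairs $(\Lambda,T)$ of a unimodular lattice and a self-adjoint endomorphism such that $\phi_T$ is irreducible, all its roots lie in $[-R,R]$, and $T$ is derogatory modulo some prime $p>R^{1/8}$. There are at most $e^{O(n^4)}R^{N-1/25}$ isomorphism classes of such pairs.
\end{proposition}

Step 2 below plays the role of the cusp estimate of Bhargava and Gross \cite{BG}.

\begin{proof}
\emph{Step 1: adapted bases.} Choose real eigenvectors $u_i$ of $T$ with $\langle u_i,u_i\rangle=\pm1$, and let $\|\cdot\|$ be the Euclidean norm for which they are orthonormal. Then $|\langle x,y\rangle|\leq\|x\|\|y\|$ and $\|Tx\|\leq R\|x\|$. The lattice $\Lambda$ has covolume one, and the isometry $u_i\mapsto\langle u_i,u_i\rangle u_i$ maps it onto its Euclidean dual. Its successive minima therefore satisfy $1\leq\lambda_i\lambda_{n+1-i}\leq n$, by the transference theorem \cite{Banaszczyk}.

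For $i\leq(n+1)/2$, let $\mu_i$ be the least power of two that is at least $(\lambda_i/\lambda_{n+1-i})^{1/2}$, and put $\mu_{n+1-i}:=1/\mu_i$. Then $\mu_1\leq\cdots\leq\mu_n$ and $\lambda_i\leq2\sqrt n\,\mu_i$. There is a basis of $\Lambda$ with $\|b_i\|\leq(n/2)\lambda_i\leq n^2\mu_i$ \cite[Chapter V, Lemma 8]{Cassels}. Replacing each $b_j$ by $b_j+\sum_{i<j}c_{ij}b_i$, with integers $0\leq c_{ij}<\mu_j/\mu_i$, produces $\prod_{i<j}\mu_j/\mu_i$ distinct bases with $\|b_i\|\leq n^3\mu_i$. Call these bases \emph{adapted}.

For an adapted basis, put $G_{ij}:=\langle b_i,b_j\rangle$ and $B_{ij}:=\langle b_i,Tb_j\rangle$, and write $Tb_i=\sum_jT_{ji}b_j$. With $S:=n^{3n}R\leq R^{5/4}$, we have
\begin{equation}\label{eq:box}
|G_{ij}|\leq n^6\mu_i\mu_j,\qquad|B_{ij}|\leq S\mu_i\mu_j,\qquad|T_{ji}|\leq S\mu_i/\mu_j.
\end{equation}
The last bound follows from Cramer's rule and Hadamard's inequality, since $\prod_i\mu_i=1$. The matrices $(G,B)$ determine the isomorphism class. Distinct adapted bases give distinct $(G,B)$: otherwise a nontrivial automorphism would commute with $T$ and fix $b_1$, which irreducibility forbids.

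Write $\mu_i=S^{-a_i}$ and $g_i:=a_i-a_{i+1}$. Then $a_{n+1-i}=-a_i$ and $g_{n-i}=g_i$. The span of $b_1,\ldots,b_i$ is not invariant for $i<n$, so \eqref{eq:box} gives $0\leq g_i\leq1$. In particular, there are at most $(1+\log_2S)^n\leq n^{O(n)}R^{1/100}$ possible sequences $\mu$. Fix one of them. It suffices to bound the corresponding number of classes by $e^{O(n^4)}R^{N-1/20}$.

Write $x_+:=\max\{x,0\}$. Up to factors $n^{O(n^2)}$, the numbers of symmetric integer matrices $G$ and $B$ satisfying \eqref{eq:box} are at most
\[
S^{\sum_{i\leq j}(a_i+a_j)_+}\qquad\text{and}\qquad S^{\sum_{i\leq j}(1-a_i-a_j)_+}=S^{N+\sum_{i\leq j}(a_i+a_j-1)_+},
\]
respectively. Each class has $S^{\sum_{i,j}(a_i-a_j)_+}=S^{\sum_{i,j}(a_i+a_j)_+}$ adapted bases. Dividing, we find that the number of classes is at most
\begin{equation}\label{eq:classes}
n^{O(n^2)}S^{N-\Phi},\qquad\Phi:=\sum_{i<j}\min\{1,(a_i+a_j)_+\}-\sum_i(2a_i-1)_+.
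\end{equation}
This suffices if $\Phi\geq1/20$.

\emph{Step 2: the exponent.} Substituting $n+1-j$ for $j$ gives $\Phi=\sum_{i\leq n/2}\Phi_i$, where
\[
\Phi_i:=\sum_{j=i+1}^{n-i}\min\{1,a_i-a_j\}-(2a_i-1)_+.
\]
The $j$th summand is at least $g_{j-1}$, so the sum is at least $a_i-a_{n-i}=2a_i-g_{n-i}\geq2a_i-1$. Hence $\Phi_i\geq0$ for all $i$, and $\Phi\geq\Phi_1\geq0$.

Suppose that $\Phi<1/20$ and $a_1>1/4$. If $a_1\leq1/2$, then $a_{n-1}\leq0$ gives $\Phi_1\geq a_1$, which is impossible. So $a_1>1/2$, and
\[
\Phi_1=(1-g_1)+\sum_{j=2}^{n-1}\bigl(\min\{1,a_1-a_j\}-g_{j-1}\bigr)
\]
is a sum of nonnegative terms. It follows that $g_1=g_{n-1}>19/20$, and then that $g_i>9/10$ for every $i$. Now \eqref{eq:box} gives $T_{ji}=0$ for $j\geq i+2$, and $|T_{i+1,i}|<S^{1/10}\leq R^{1/8}$. The entries $T_{i+1,i}$ are nonzero by irreducibility. So $b_1$ is a cyclic vector modulo every prime $p>R^{1/8}$, contrary to the assumption on $T$.

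\emph{Step 3: the case $a_1\leq1/4$.} Now the bounds on $B$ in \eqref{eq:box} all lie between $S^{1/2}$ and $S^{3/2}$. Fix $G$. We show that only a proportion $O(n^4R^{-1/8})$ of the matrices $B$ in this box can occur. Together with \eqref{eq:classes} and $\Phi\geq0$, this finishes the proof.

If $B$ occurs, then $\lambda G-B$ has corank at least two for some prime $p>R^{1/8}$ and $\lambda\in\overline\F_p$. Choose a kernel vector $v$ and an index $i$ with $v_i\neq0$. At the cost of a factor $n$, fix $i$. Fix also all entries of $B$ except $B_{ii}$, and write
\[
\det(xG-B)=f_0(x)-B_{ii}f_1(x),
\]
where $f_1$ is the $(i,i)$ cofactor. Here $f_0$ has degree $n$ and leading coefficient $\pm1$, and both $f_0$ and $f_1$ vanish at $\lambda$. So $p$ divides the integer $\operatorname{Res}(f_0,f_1)=\pm\prod_\theta f_1(\theta)$, where $\theta$ runs over the eigenvalues of $T$.

This integer is nonzero. Indeed, the adjugate of $\theta G-B$ is a nonzero multiple of $\psi\psi^\T$ for an eigenvector $\psi$. If $\psi_i=0$, then by Galois conjugation a whole basis of eigenvectors would have vanishing $i$th coordinate, which is absurd. Further, the resultant does not depend on $B_{ii}$ and has size $S^{O(n^2)}$. There are thus $O(n^2)$ choices for $p$, and then at most $n$ choices for $\lambda$.

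Finally, $p$ and $\lambda$ determine $B_{ii}$ modulo $p$. If $(\lambda G-B+te_ie_i^\T)w=0$ with $t\neq0$, then multiplying by $v^\T$ gives $w_i=0$. So any change of $B_{ii}$ modulo $p$ makes the kernel strictly smaller, and $B_{ii}$ is the unique residue that maximizes the corank. Hence $B_{ii}$ lies in one of $O(n^3)$ residue classes, each with modulus greater than $R^{1/8}$. This gives the claimed proportion.
\end{proof}

\subsection{Passing to the maximal order}\label{sec:hecke}
We use the classical description of symmetric matrices by ideals with trace forms; see \cite{Bender}. We also use Hecke's theorem that the ideal class of the different of a number field is a square \cite[Theorem 176]{Hecke}.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
We may assume that $H\geq\exp(n^6)$ and $M\leq H^{1/25}$, since the bound is trivial otherwise. Put $R:=nH$, which bounds the eigenvalues of $X$. Call a prime \emph{large} if it exceeds $R^{1/8}$, and \emph{small} otherwise.

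\emph{Step 1: small primes.} Suppose that the small primes contribute more than $M$ to $\sq(\Delta_X)$. Build a divisor of this contribution by multiplying by $p^2$ for a new prime, or by $p$ for a prime already used. This yields $q\mid\Delta_X$ with $q=\sq(q)$ and $M<q\leq MR^{1/4}\leq H^{1/2}$.

Put $s:=1/(8n^2)$. The geometric mean of the two bounds in Lemma \ref{lem:local}, with weights $3/4$ and $1/4$, gives $\PP(p^k\mid\Delta_{\hX})\leq2n^6p^{-3/2-2ks}$ for $k\geq2$. By \eqref{eq:compare}, the probability that such a $q$ exists is at most
\[
2M^{-s}\prod_p\Bigl(1+\sum_{k\geq2}p^{ks}\,\PP(p^k\mid\Delta_{\hX})\Bigr)\leq2M^{-s}\prod_p\bigl(1+O(n^8p^{-3/2})\bigr)\leq e^{O(n^6)}M^{-s}.
\]
The last step uses $\log(1+x)=O(x^{3/4})$.

By Lemmas \ref{lem:galois} and \ref{lem:corank}, it remains to count the set $\mathcal X$ of matrices with the following properties: $\phi_X$ is irreducible; the small primes contribute at most $M$ to $\sq(\Delta_X)$; the corank of $\phi_X'(X)$ is at most one modulo every large prime; and $p_0^2\mid\Delta_X$ for some large prime $p_0$.

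Fix the characteristic polynomial $f$ of a member of $\mathcal X$. Let $E=\Q(\theta):=\Q[x]/(f)$, with ring of integers $\OO$ and different $\mathfrak D$, and put $j:=[\OO:\Z[\theta]]$. The corank condition shows that no $X\in\mathcal X$ is derogatory modulo a large prime. It also shows that $\gcd(f,f')$ has degree at most one modulo $p_0$. If $p_0\nmid j$, then Dedekind's factorization theorem and the formula for the discriminant under tame ramification would give $p_0^2\nmid\Delta_X$. Hence $p_0\mid j$.

\emph{Step 2: lattices over $\OO$.} For a fractional ideal $\mathfrak a$ and $\alpha\in E^\times$, equip $\mathfrak a$ with the form $\Tr_{E/\Q}(\alpha xy)$. Its dual lattice is $\mathfrak a^*=(\alpha\mathfrak a\mathfrak D)^{-1}$. Every $\OO$-lattice of rank one with a nondegenerate symmetric form for which $\OO$ is self-adjoint is of this type. Two such lattices are isomorphic exactly when they are related by $(\mathfrak a,\alpha)\mapsto(\beta\mathfrak a,\beta^{-2}\alpha)$ with $\beta\in E^\times$.

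Let $\mathcal S(\mathfrak d)$ be the set of isomorphism classes with $\mathfrak a=\mathfrak d\mathfrak a^*$, that is, with $\alpha\mathfrak a^2\mathfrak D=\mathfrak d$. By Hecke's theorem, $\mathcal S(\OO)$ contains an element $(\mathfrak a_0,\alpha_0)$. For any fixed $(\mathfrak a_1,\alpha_1)\in\mathcal S(\mathfrak d)$, componentwise multiplication by $(\mathfrak a_0\mathfrak a_1^{-1},\alpha_0\alpha_1^{-1})$ is an injection of $\mathcal S(\mathfrak d)$ into $\mathcal S(\OO)$. Thus
\begin{equation}\label{eq:hecke}
|\mathcal S(\mathfrak d)|\leq|\mathcal S(\OO)|\qquad\text{for every }\mathfrak d.
\end{equation}

The members of $\mathcal S(\OO)$ are unimodular lattices, and with $T=\theta$ they give pairwise non-isomorphic pairs $(\Lambda,T)$. Since $p_0\mid j$, there is $h\in\Z[x]$ of degree less than $n$, nonzero modulo $p_0$, with $h(\theta)\in p_0\OO$. So $T$ is derogatory modulo $p_0$. All these pairs are therefore counted by Proposition \ref{prop:count}.

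\emph{Step 3: the replacement.} Let $X\in\mathcal X$ have characteristic polynomial $f$, and let $\theta$ act on $L:=\Z^n$ as $X$. Let $\Lambda$ be the largest $\OO$-module contained in $L$. Then $jL\subseteq\Lambda$ and $\Lambda^*=\OO L\subseteq j^{-1}L$. Hence $\Lambda$ defines a class in $\mathcal S(\mathfrak d)$ for some ideal $\mathfrak d$ dividing $j^2\OO$. We bound the number of possible $\mathfrak d$, and the number of possible $L$ for a given $\Lambda$, by considering small and large primes separately.

Let $j_0$ be the part of $j$ composed of small primes. As $j^2\mid\Delta_X$, we have $j_0^2\leq M$. The small part of $\mathfrak d$ divides $j_0^2\OO$, leaving at most $M^n$ choices. The small part of $L/\Lambda$ is a subgroup of $j_0^{-1}\Lambda/\Lambda\cong(\Z/j_0\Z)^n$, leaving at most $j_0^{n^2}\leq M^{n^2/2}$ choices.

There are $O(n^2)$ large primes $p\mid j$, since $|\Delta_X|\leq(2R)^{n^2}$. At such a prime $X$ is not derogatory, so $L_p:=L\otimes\Z_p$ is free of rank one over $\Z_p[\theta]$. It follows that $\mathfrak d_p$ is the conductor of $\Z_p[\theta]$, which depends only on $f$. Suppose that $L_p'$ is a second possibility for the same $\Lambda$. Generators of $L_p$ and $L_p'$ both generate $\Lambda_p^*$ over $\OO_p$, so $L_p'=uL_p$ with $u\in\OO_p^\times$. Taking duals gives $L_p'=u^{-1}L_p$, and hence $u^2\in\Z_p[\theta]^\times$. As $p$ is odd, the Sylow $2$-subgroup of $\OO_p^\times/\Z_p[\theta]^\times$ is generated by at most $n$ elements. So there are at most $2^n$ possibilities for $L_p$.

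The lattice $L$, with its form and the action of $\theta$, determines $X$ up to the $2^nn!$ choices of an orthonormal basis. By \eqref{eq:hecke}, at most $e^{O(n^3)}M^{n^2}|\mathcal S(\OO)|$ members of $\mathcal X$ have characteristic polynomial $f$. Summing over $f$ and applying Proposition \ref{prop:count},
\[
|\mathcal X|\leq e^{O(n^4)}M^{n^2}(nH)^{N-1/25}.
\]
Dividing by $|I_H|^N\geq H^N$ completes the proof.
\end{proof}

\section{Cospectrality probabilities --- Proofs for Section \ref{sec:resultsprob}}\label{sec:prob}
\subsection{Constraints on a similitude}
Suppose that $X$ admits a similitude $Z$ with multiplier $m$, and put $Y=Z^\T XZ/m$. Then $XZ=ZY$. Let $y$ be the $i$th column of $Z$ divided by the greatest common divisor of its entries. We call $y$ a \emph{primitive column}. The integer $q:=y^\T y$ divides $m$, the quotient $m/q$ is a square, and
\begin{equation}\label{eq:iso}
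y^\T X^ky=q\,(Y^k)_{ii}\equiv0\bmod q\qquad\text{for all }k\geq0.
\end{equation}
In the terminology of \cite{VW}, the Krylov space of $y$ is isotropic. Part (ii) of the next lemma refines the divisibility $p^2\mid\Delta_X$ that was proved for rational orthogonal matrices in \cite{WY} and extended in \cite{VW}.

\begin{lemma}\label{lem:multiplier}
Let $Z$ be a similitude whose multiplier is divisible exactly by $p^e$, with $e\geq1$. Let $X\in\Z_p^{n\times n}$ be symmetric with $Z^\T XZ\equiv0\bmod p^e$.
\begin{enumerate}
\item[(i)] If $e$ is odd, then $n$ is even and $X$ preserves a subspace $U=U^\perp$ of $\F_p^n$ that depends only on $Z$.
\item[(ii)] The discriminant $\Delta_X$ is divisible by $p^{\max\{e,2\}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $L:=\Z_p^n$. The lattice $\Lambda:=p^{-(e-1)/2}ZL$ is invariant under $X$, and $\Lambda^*=p^{-1}\Lambda$. The lattice $\Lambda':=(\Lambda\cap L)+pL$ is also invariant. Its dual is $(p^{-1}\Lambda+L)\cap p^{-1}L=p^{-1}\Lambda'$, by the modular law. So we may take $U:=\Lambda'/pL$.

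(ii) Suppose that $e=1$, and let $h$ be the characteristic polynomial of $X$ on $U$. The quotient $\F_p^n/U$ is dual to $U$, so $\phi_X\equiv h^2\bmod p$. Then $\phi_X'(X)$ annihilates $U$, which has dimension $n/2\geq2$. Hence $p^2\mid\Delta_X$.

It remains to prove that $p^e\mid\Delta_X$, and we may assume $\Delta_X\neq0$. Let $v$ be the valuation on $\overline\Q_p$ with $v(p)=1$. Choose a column $y$ of $Z$ that is nonzero modulo $p$. The adjugate $A_i$ of $\theta_iI-X$ is a polynomial in $X$ with integral coefficients, so $v(y^\T A_iy)\geq e$ as in \eqref{eq:iso}. It is also symmetric of rank one, so $(A_iy)_k^2=(A_i)_{kk}\,y^\T A_iy$. All entries of $A_iy$ thus have valuation at least $e/2$. Since $y=\sum_iA_iy/\phi_X'(\theta_i)$, some $i$ has $v(\phi_X'(\theta_i))\geq e/2$. Finally, $\phi_X'(\theta_i)^2$ divides $\Delta_X$.
\end{proof}

\subsection{The probability of an isotropic Krylov space}
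Let $\tau_n$ be the $n$-fold divisor function. It is multiplicative, and $\tau_n(p^a)$ is the number of ways to write $a$ as an ordered sum of $n$ nonnegative integers.

\begin{lemma}\label{lem:krylov}
Let $y\in\Z^n$ have coprime entries, and let $q=d\ell^2$ with $d$ square-free. Then
\[
\PP\bigl(y^\T\hX^ky\equiv0\bmod q\text{ for all }k\geq0\bigr)\leq\tau_n(d\ell)\,q^{-n/2}.
\]
\end{lemma}
\begin{proof}
By independence across primes, we may assume that $q=p^e$ with $e\geq1$, and work in $L:=\Z_p^n$. Put $a:=\lceil e/2\rceil$. We reveal $\hX$ on one vector at a time.

Start with $y_1:=y$, $s_1:=0$ and $V_0:=0$. Suppose that $y_1,\ldots,y_r$ form a basis of a direct summand $V_r$ of $L$, and that $s_r<a$. Reveal $\hX y_r$. Let $b_r$ be the largest integer $b\leq a-s_r$ with $\hX y_r\in V_r+p^bL$, and put $s_{r+1}:=s_r+b_r$. If $s_{r+1}=a$, then stop and set $t:=r$. Otherwise choose $y_{r+1}$, by a fixed measurable rule, such that $\hX y_r\in V_r+p^{b_r}y_{r+1}$. The maximality of $b_r$ ensures that $V_{r+1}$ is again a direct summand. The process stops with $t\leq n$. We have $b_1+\cdots+b_t=a$ and $b_t\geq1$, so there are at most $\tau_n(p^a)$ possible sequences $(b_1,\ldots,b_t)$.

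By induction, $p^{s_r}y_r$ lies in the Krylov space $\Z_p[\hX]y$ for every $r\leq t$. On the event in the lemma, all inner products in this space are divisible by $p^e$. Since $2s_t<e$, the reduction of $V_t$ modulo $p$ is then isotropic, so $t\leq n/2$. Moreover, for each $r\leq t$ the vector $\hX y_r$ lies in the subgroup
\[
W_r:=\bigl\{z\in V_r+p^{b_r}L:\ y_r^\T z\equiv0\bmod p^{e-2s_r}\bigr\}.
\]

Fix $(b_1,\ldots,b_t)$ with $t\leq n/2$. A Haar distributed symmetric form has independent Haar distributed coefficients in any basis of $L$. So, given the earlier steps, $\hX y_r$ is uniform on a coset of $V_{r-1}^\perp$. It lies in $W_r$ with conditional probability at most $[V_{r-1}^\perp:V_{r-1}^\perp\cap W_r]^{-1}$.

The map $z\mapsto y_r^\T z$ sends $V_{r-1}^\perp$ onto $\Z_p$. Its kernel $V_r^\perp$ is a direct summand of rank $n-r$, whose image in $L/(V_r+p^{b_r}L)$ has at least $p^{b_r(n-2r)}$ elements. The index above is therefore at least $p^{e-2s_r+b_r(n-2r)}$. Using $\sum_r(a-s_r)=\sum_rrb_r$, we find
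\[
\sum_{r=1}^t\bigl(e-2s_r+b_r(n-2r)\bigr)=na-t(2a-e)\geq ne/2.
\]
Each sequence thus contributes at most $p^{-ne/2}$.
\end{proof}

\subsection{Four-point switching dominates}
If $U\subseteq\F_p^n$ has dimension $r$ and $U\subseteq U^\perp$, then
\begin{equation}\label{eq:invariant}
\PP(\hX U\subseteq U)=p^{-r(r+1)/2-r(n-2r)}.
\end{equation}
Indeed, invariance means that the form $u^\T\hX u'$ vanishes on $U\times U^\perp$, and we may compute in a basis adapted to $U\subseteq U^\perp$.

\begin{proposition}\label{prop:other}
The probability that $\hX$ admits a similitude $Z$ with multiplier $m>1$ such that $Z/\sqrt m$ is not a four-point switching is $O(n^{10}3^{-n})$. The same holds for $X$ if we restrict to $m\leq H/(2N)$.
\end{proposition}
\begin{proof}
We use a union bound in which each event depends only on the matrix modulo a divisor of $m$. By \eqref{eq:compare}, it therefore suffices to treat $\hX$. We may assume that $n$ is large. Let $d$ be the square-free integer for which $m/d$ is a square.

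\emph{Case 1: $d\geq10$.} By Lemma \ref{lem:multiplier}, we have $n=2k$, and $\hX$ preserves a subspace $U=U^\perp$ modulo every $p\mid d$. The number of such subspaces is at most $2\prod_{i=1}^{k-1}(p^i+1)$ for odd $p$, and it is $\prod_{i=1}^{k-1}(2^i+1)$ for $p=2$ \cite{Pless}. Both are at most $4p^{k(k-1)/2}$. By \eqref{eq:invariant}, the probability for a given $d$ is at most $\prod_{p\mid d}4p^{-k}\leq d^{2-n/2}$. The sum over $d\geq10$ is $O(3^{-n})$.

\emph{Case 2: $d<10$, and some primitive column has $q=y^\T y\geq9$.} Let $r_n(q)$ be the number of $y\in\Z^n$ with $y^\T y=q$. By \eqref{eq:iso} and Lemma \ref{lem:krylov}, the probability is at most
\begin{equation}\label{eq:sum}
\sum_{d<10}\ \sum_{q=d\ell^2\geq9}r_n(q)\,\tau_n(d\ell)\,q^{-n/2}.
\end{equation}
Bound the number of choices for the first $n-2$ coordinates of $y$ by the volume of a ball of radius $\sqrt q+\sqrt n/2$. Use the divisor bound for the last two coordinates. This gives, for an absolute constant $C$,
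\[
r_n(q)\leq Cq^{n/2-7/8}\bigl(Cn^{-1/2}+Cq^{-1/2}\bigr)^{n-2}.
\]
Choose a constant $q_0$ such that the bracket is at most $1/8$ for $q>q_0$ and large $n$. The terms with $q>q_0$ then contribute $O(8^{-n}\zeta(7/4)^n)=O(3^{-n})$ to \eqref{eq:sum}. For the other terms we use $r_n(q)\leq(2n+1)^q$. The term $q=9$ is $O(n^{10}3^{-n})$, and those with $10\leq q\leq q_0$ contribute $n^{O(1)}10^{-n/2}=O(3^{-n})$.

\emph{Case 3: $1<d<10$, and every primitive column has $q\leq8$.} The primitive columns determine $Z$, so there are at most $(2n+1)^{8n}$ such similitudes. By Lemma \ref{lem:multiplier} and \eqref{eq:invariant}, each is admitted with probability at most $2^{-n^2/8}$. The total is $O(3^{-n})$.

\emph{Case 4: $d=1$, and every primitive column has $q\in\{1,4\}$.} Then $m=4$, and each column of $Z/2$ is either some $\pm e_i$ or has four entries $\pm1/2$. The column space $U$ of $Z$ modulo $2$ is invariant and isotropic, and it is spanned by vectors of weight four. By \eqref{eq:invariant}, the probability that such a subspace exists with dimension $r\geq2$ is at most
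\[
\sum_{2\leq r\leq n/2}n^{4r}2^{-r(n-(3r-1)/2)}\leq n^{O(1)}4^{-n}.
\]
Here the terms with $r\geq8$ are bounded using $n-(3r-1)/2\geq n/4$. If $\dim U=1$, then all columns with entries $\pm1/2$ have the same support $J$. By orthogonality, the others are $\pm e_i$ with $i\notin J$. So $Z/2$ is a four-point switching.
\end{proof}

\begin{lemma}\label{lem:switch}
The probability that $\hX$ admits $2Q$ for some four-point switching $Q$ is $\binom n42^{-n}+O(n^84^{-n})$.
\end{lemma}
\begin{proof}
Let $Q$ be a four-point switching on $J$, let $w$ be the indicator vector of $J$, and put $L_0:=\{v\in\Z^n:w^\T v\equiv0\bmod2\}$. The four columns of $Q$ supported on $J$ pairwise differ in exactly two signs, so their differences lie in $L_0$. If $h$ is one of them, then $Q\Z^n\subseteq L_0+\Z h$. Equality holds because both lattices have covolume one.

Thus $Q^\T XQ$ is integral if and only if $v^\T Xh\in\Z$ for all $v\in L_0$, and $h^\T Xh\in\Z$. These conditions are unchanged when an integer vector is added to $h$, so we may take $h=w/2$. They then state that
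\begin{equation}\label{eq:switch}
Xw\equiv0\text{ or }w\bmod2,\qquad\text{and}\qquad w^\T Xw\equiv0\bmod4.
\end{equation}
This event depends only on $J$. The first condition has probability $2^{1-n}$ and implies that $w^\T Xw$ is even. Given the first, the second has probability $1/2$, as one sees by adding $2$ to a diagonal entry indexed by $J$.

For distinct $J$ and $J'$, the vectors $w$ and $w'$ are independent modulo $2$. Prescribing $\hX w$ and $\hX w'$ modulo $2$ imposes $2n-1$ independent linear conditions. So the two events \eqref{eq:switch} occur together with probability $O(4^{-n})$. The lemma follows from the Bonferroni inequalities.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n$ is large. Take $M=\exp(Cn^8)$ with $C$ a large absolute constant. As $H\geq\exp(n^{11})$, the bound in Proposition \ref{prop:tail} is $O(3^{-n})$, and $M\leq H/(2N)$. By Lemmas \ref{lem:galois} and \ref{lem:multiplier}, outside an event of probability $O(3^{-n})$, the Galois group of $\phi_X$ is $\Sn_n$ and every multiplier admitted by $X$ is at most $M$.

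For such $X$, Theorem \ref{thm:fields} and Lemma \ref{lem:unique} show that the nontrivial mates over fields of degree less than $2^{n-1}$ are exactly the matrices $Z^\T XZ/m$ with $Z$ admitted and $m>1$. The last assertion of the theorem now follows from Proposition \ref{prop:other}. Formula \eqref{eq:main} follows from Lemma \ref{lem:switch} and \eqref{eq:compare} with $q=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Lemma \ref{lem:galois}, the Galois group of $\phi_X$ over the normal closure of $K$ is $\Sn_n$ with probability tending to one. This excludes alternative (b) of Theorem \ref{thm:fields} for mates over $K$. By Lemma \ref{lem:unique}, both events in the theorem are then equivalent to $X$ admitting a multiplier $m>1$ with $\sqrt m\in K$.

If we add the restriction $m\leq M$, then this is a congruence condition modulo $M!$, and its probability converges to that for $\hX$. By Lemma \ref{lem:multiplier} and Proposition \ref{prop:tail},
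\[
\limsup_{H\to\infty}\PP(X\text{ admits a multiplier }m>M)\leq e^{O(n^6)}M^{-1/(8n^2)}.
\]
Letting $M\to\infty$ proves convergence to $\pi_n(K)$. Four-point switchings are rational, so Proposition \ref{prop:other} and Lemma \ref{lem:switch} give \eqref{eq:main} uniformly in $K$.

Any similitude with multiplier $m$ is admitted when $\hX\equiv0\bmod m$, which has positive probability. Applying this to $\left(\begin{smallmatrix}3&4\\4&-3\end{smallmatrix}\right)\oplus5I_{n-2}$ gives $\pi_n(K)>0$. The events $p^2\mid\Delta_{\hX}$ are independent. Their probabilities are less than one by Lemma \ref{lem:modp}, and summable by Lemma \ref{lem:local}. So none of them occurs with positive probability, and in that case $\hX$ admits no multiplier $m>1$ by Lemma \ref{lem:multiplier}. Hence $\pi_n(K)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quadratic}]
The preceding argument shows that the limit is the probability that $\hX$ admits a multiplier of the form $d\ell^2$. This is positive if and only if a similitude with such a multiplier exists, that is, if and only if the forms $dI_n$ and $I_n$ are equivalent over $\Q$. Comparing determinants shows that $n$ must be even. The four-square theorem and quaternion multiplication give the equivalence whenever $4\mid n$. For $n\equiv2\bmod4$, Witt cancellation reduces the question to $n=2$. There the equivalence holds exactly when $d$ is a sum of two squares.
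\end{proof}

\section{Comparison with numerical data}\label{sec:data}
The experiments in \cite{VW} use entries in $[-100,100]$, far below the range of Theorem \ref{thm:main}. Table \ref{tab:data} shows that the leading term nevertheless fits the reported counts for $n\geq15$. Most mates found in these dimensions had denominator $2$ and about four nontrivial columns, as the theorem would predict.

\begin{table}[h]
\centering
\begin{tabular}{lccccccc}
\toprule
Dimension $n$&15&16&17&18&19&20&25\\
\midrule
Count in \cite[Table 1]{VW}&54&23&20&6&14&4&0\\
$1000\binom n42^{-n}$&41.7&27.8&18.2&11.7&7.4&4.6&0.4\\
\bottomrule
\end{tabular}
\caption{The number of matrices with a rational mate among $1000$ samples, and the leading term of \eqref{eq:main}.}
\label{tab:data}
\end{table}

In \cite[Table 2]{VW}, integer mates strictly over $\Q(\sqrt d)$ appear only for even $n$ when $d\in\{2,5\}$, and only for $4\mid n$ when $d\in\{3,6,7\}$. This is the pattern of Corollary \ref{cor:quadratic}.

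The data suggest that \eqref{eq:main} persists for much smaller entries. Our method cannot reach bounded entries, because Section \ref{sec:hecke} compares $\Z^n$ with all unimodular lattices and pays for this with a power of $H$.

\end{document}
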